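\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\def\square{\vrule height6pt width7pt depth1pt}
\def\endpf{\hfill\square\bigskip}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal $K_k$-packings of graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta(k,c)$ be the largest constant such that every $n$-vertex graph with minimum degree at least $cn$ has
$(\eta(k,c)-o(1))n^2$ edge-disjoint copies of $K_k$. Yuster conjectured that $\eta(k,c)=\frac c2-\frac{k-2}{2k-2}$ for
$1-\frac1{k-1}<c<1-\frac1{k+1}$, and Delcourt and Postle recently proved the case $k=3$. We prove this formula for every $k$
and all $c\le 1-1/(k-\frac2k)$. Up to $O(k^{-3})$, this is the entire range in which it holds.
Beyond that range a different law takes over: for $24/25\le\lambda\le1$ and $k\to\infty$ we prove that
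$\eta(k,1-\lambda/k)\sim(1+\sqrt{1-\lambda})^2/(2k^2)$. We also determine the exact minimum degree threshold for approximate
$H$-decompositions for infinitely many graphs $H$ of each chromatic number $k\ge3$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. An {\em $H$-packing} of $G$ is a family of pairwise edge-disjoint copies of $H$ in $G$,
and $\nu_H(G)$ is the largest size of such a family. A {\em fractional $H$-packing} gives nonnegative weights to the copies of $H$ so that
the copies through any one edge have total weight at most $1$. The largest possible total weight is denoted by $\nu_H^*(G)$.

Yuster \cite{Yu05} asked for the supremum $c_H$ of the numbers $d$ for which $\delta(G)\ge(1-d)(n-1)$ forces
$\nu_H(G)\ge(1-o(1))e(G)/e(H)$ in $n$-vertex graphs $G$, and he proved that $c_{K_k}\ge1/(9k^{10})$.
Montgomery \cite{Mo} improved this to $1/(100k)$. Delcourt and Postle \cite{DP} proved the conjecture of Nash-Williams, so that $c_{K_3}=1/4$.
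The value of $c_H$ has since been found for odd cycles and for some other $3$-chromatic graphs \cite{GH,GHS,HHW}.
It was long believed that $c_{K_k}=1/(k+1)$. Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} refuted this for every $k\ge4$, and showed that
$c_{K_k}\le(2\sqrt2-2+o(1))/k$. We know of no graph of chromatic number at least four for which $c_H$ has been determined.

The threshold $c_{K_k}$ describes one point of a more general extremal function.

{\bf Problem:}\, For $k\ge3$ and $1-\frac1{k-1}<c<1$, determine
$$
\eta(k,c)=\liminf_{n\to\infty}\ \min\left\{\nu_{K_k}(G)/n^2~:~|V(G)|=n,~\delta(G)\ge cn\right\}.
$$

Yuster \cite{Yu14} studied this function, gave lower bounds for it, and conjectured that
\begin{equation}\label{conj}
\eta(k,c)=\frac c2-\frac{k-2}{2k-2}
\end{equation}
for $1-\frac1{k-1}<c<1-\frac1{k+1}$. In words, every edge in excess of the Tur\'an number should yield a new clique.
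Gy\H{o}ri \cite{Gy} proved this asymptotically when the excess is $o(n^2)$. Balogh and Wigal \cite{BW} proved a bound in terms of the number of edges
alone, which gives $2/k$ times the conjectured value. The case $k=3$ of (\ref{conj}) is proved in \cite{DP}.
For $k\ge4$, to our knowledge, (\ref{conj}) was not known for any $c$ in this interval.

\begin{theo}\label{t1}
For every $k\ge3$, formula (\ref{conj}) holds whenever $1-\frac1{k-1}<c\le1-\frac1{k-2/k}$.
\end{theo}
For $k\ge4$, the graphs of \cite{DHLP} show that (\ref{conj}) fails as soon as $c>1-\frac1{k+2/(k-3)}$; see the final section.
The conjecture concerns an interval of length about $2/k^2$, and it is now decided outside a subinterval of length $O(k^{-3})$.
Our second result describes what happens after (\ref{conj}) breaks down, on the much longer scale $1/k$.

\begin{theo}\label{t2}
Uniformly for $24/25\le\lambda\le1$,
$$
\eta\left(k,1-\frac\lambda k\right)=\left(1+O(k^{-1/6})\right)\frac{(1+\sqrt{1-\lambda})^2}{2k^2}.
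$$
\end{theo}
Thus, for large $k$, the fraction of the edges of a regular graph that one can be sure to cover is about $(1+\sqrt{1-\lambda})^2/2$.
At $c=1-\frac1{k+1}$, where all edges were expected to be coverable, the answer is one half.
The expression $(1+\sqrt{1-\lambda})^2/2$ reaches $1$ exactly at $\lambda=2\sqrt2-2$, the constant of \cite{DHLP}.
We do not prove Theorem \ref{t2} all the way down to that point, and we do not determine $c_{K_k}$.
We do, however, obtain exact values of $c_H$ in every chromatic number.

\begin{theo}\label{t3}
Let $k\ge3$, let $H$ be the vertex-disjoint union of $K_k$ and a bipartite graph, and suppose that $h=e(H)\ge20k^2$. Then
$$c_H=\frac{h-k+1}{(k-1)(h-1)}.$$
\end{theo}

The lower bounds in Theorems \ref{t1} and \ref{t2} come from two fractional statements, which are valid for all $n$.

\begin{theo}\label{t4}
Let $k\ge3$, let $k-1<1/d\le k$, and let $G$ have $n$ vertices and $\delta(G)\ge(1-d)n$. Then
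$\nu^*_{K_k}(G)\ge(k-1)d\,(\frac1{k-1}-d)\,\frac{n^2}2$. If $1/d\le k-2/k$, then
$\nu^*_{K_k}(G)\ge(\frac1{k-1}-d)\frac{n^2}2$.
\end{theo}

\begin{theo}\label{t5}
Let $24/25\le\lambda\le1$, and let $G$ have $n$ vertices and $\delta(G)\ge(1-\lambda/k)n$. Then
$\nu^*_{K_k}(G)\ge(1-O(k^{-1/6}))(1+\sqrt{1-\lambda})^2\,\frac{n^2}{2k^2}$, with an absolute implied constant.
\end{theo}
As in \cite{Yu05}, we pass to integral packings by the following result.
\begin{theo}[Haxell and R\"odl \cite{HaRo}]\label{t6}
For each fixed $H$, every $n$-vertex graph $G$ satisfies $\nu_H(G)\ge\nu^*_H(G)-o(n^2)$.
\end{theo}
Theorems \ref{t4}, \ref{t5} and \ref{t6} give the lower bounds in Theorems \ref{t1} and \ref{t2}. The matching upper bounds are in the final section.
The first assertion of Theorem \ref{t4} also gives (\ref{conj}) to within a factor $1-1/k$ on the short interval between the ranges of Theorems \ref{t1} and \ref{t2}.
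Hence $\eta(k,c)$ is now known asymptotically in $k$ for {\em every} $c\le1-\frac{24}{25k}$.

We prove Theorem \ref{t4} in the dual linear program, the setting used in \cite{Ga,DP}. We combine a greedy argument in the spirit of the Caro--Wei bound
with a quadratic program in the spirit of Motzkin and Straus \cite{MS}. Theorem \ref{t5} is proved by constructing a random clique with controlled edge probabilities,
a point of view also taken in \cite{Mo}.

\section{Proof of Theorem \ref{t4}}
Write $1/d=k-1+\epsilon$, so that $0<\epsilon\le1$ and $1-(k-1)d=\epsilon d$. Put
$$E_0=\frac1{k-1}-d=\frac{\epsilon d}{k-1}.$$
By linear programming duality, there are nonnegative edge weights $y$ with total $\nu^*_{K_k}(G)$ such that each $K_k$ has weight at least $1$.
Set $y(u,v)=0$ when $uv$ is not an edge, including when $u=v$. For functions on $V=V(G)$ write
$$
\int f=\frac1n\sum_{v\in V}f(v),\qquad \langle f,g\rangle=\int fg,\qquad (Yf)(u)=\frac1n\sum_{v\in V}y(u,v)f(v).
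$$
Let $D=Y\one$ and $E=\int D$. Then $\nu^*_{K_k}(G)=En^2/2$, and our task is to bound $E$ from below.

We shall build a clique $x_1,x_2,\ldots$ by a {\em greedy procedure}. It maintains a function $A_i:V\to[0,1]$, starting from $A_0=\one$.
In step $i$ we choose a vertex $x_i$ with $A_{i-1}(x_i)>0$. We then choose a {\em block}, which is a function $0\le B_i\le A_{i-1}$ that
agrees with $A_{i-1}$ on the non-neighbors of $x_i$, including $x_i$ itself, and we put $A_i=A_{i-1}-B_i$.
Every vertex in the support of $A_i$ is then adjacent to all of $x_1,\ldots,x_i$. Let
$$\ell_i(v)=\sum_{j\le i}y(x_j,v),\qquad m_i=\sum_{j\le i}\ell_{j-1}(x_j).$$
Thus $m_i$ is the weight of the clique $\{x_1,\ldots,x_i\}$. Since every $K_k$ has weight at least $1$,
\begin{equation}\label{last}
1-\ell_{k-1}(v)\le m_{k-1}\qquad\mbox{whenever }A_{k-1}(v)>0.
\end{equation}

\begin{lemma}\label{l21}
Let $\omega:V\to[\epsilon,1]$ satisfy $1-Y\omega/d\le\omega$ at every vertex. Then $\int Y\omega\ge\epsilon d^2$.
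\end{lemma}
{\bf Proof:}\,
Let $\sigma=1-Y\omega/d$. Run $k-1$ steps of the greedy procedure. In step $i$, let $x_i$ maximize $\sigma-\epsilon\ell_{i-1}$ on the support of $A_{i-1}$,
and take a block with $\int B_i=d$. Such a block exists because $x_i$ has at most $dn$ non-neighbors and $\int A_{i-1}=1-(i-1)d>d$.
Put $\ell=\ell_{k-1}$ and $m=m_{k-1}$. Since $\omega\ge\epsilon$ and $\ell\ge\ell_{i-1}$,
$$
\int B_i(\sigma-\omega\ell)\le\int B_i(\sigma-\epsilon\ell_{i-1})\le d\,\sigma(x_i)-\epsilon d\,\ell_{i-1}(x_i).
$$
By (\ref{last}), on the support of $A_{k-1}$ we have $\sigma-\omega\ell\le\omega(1-\ell)\le m$. Also, $\int A_{k-1}=\epsilon d$.
Adding these estimates, the terms $\epsilon dm$ cancel and we get
$$\int\sigma-\int\omega\ell\le d\sum_{i=1}^{k-1}\sigma(x_i).$$
But $\int\omega\ell=\sum_i(Y\omega)(x_i)=d\sum_i(1-\sigma(x_i))$. Hence $\int\sigma\le(k-1)d=1-\epsilon d$, which is the assertion. \endpf

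Taking $\omega=\one$ gives $E\ge\epsilon d^2=(k-1)dE_0$. This is the first assertion of Theorem \ref{t4}.
To remove the factor $(k-1)d$ we choose $\omega$ more carefully.

\begin{lemma}\label{l22}
If $\epsilon\le1-2/k$ and $E\le E_0$, then there is a function $\omega$ as in Lemma \ref{l21} with $\int Y\omega\le dE/(d+E)$.
\end{lemma}
{\bf Proof:}\,
Put $a=1-\epsilon\ge2/k$. Let $\phi:V\to[0,a]$ maximize
$$2\langle D,\phi\rangle-d\langle\phi,\phi\rangle-\langle\phi,Y\phi\rangle,$$
and let $\omega=1-\phi$. The gradient at $\phi$ is a positive multiple of $g=D-Y\phi-d\phi=Y\omega-d\phi$.
By maximality, $g\ge0$ where $\phi>0$, and $g\le0$ where $\phi<a$. Where $\phi=0$ we have $g=Y\omega\ge0$.
So $g\ge0$ everywhere, which says that $1-Y\omega/d\le\omega$. Moreover, $g=0$ where $\phi<a$.

Since $\int Y\omega=E-\langle D,\phi\rangle$, it remains to prove that $\langle D,\phi\rangle\ge f(E)$, where $f(t)=t^2/(d+t)$.
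Let $C=\{v:\phi(v)=a\}$ and $U=V\setminus C$. Define
$$\psi=\phi\one_U,\qquad b=(D-aY\one_C)\one_U,\qquad\beta=\int b,\qquad e=\langle D,\one_C\rangle.$$
On $U$ we have $Y\one_U\le b\le D$. Therefore
$$\langle\one_U,Y\one_U\rangle\le\beta\le E,\qquad \beta=E-e-a\langle\one_U,Y\one_C\rangle\ge E-(1+a)e.$$
Among the functions with values in $[0,a]$ that vanish on $C$, the function $\psi$ maximizes
$2\langle b,\psi\rangle-d\langle\psi,\psi\rangle-\langle\psi,Y\psi\rangle$. As $g=0$ on $U$, the maximum equals $\langle b,\psi\rangle$.
Compare $\psi$ with $t\one_U$, where $t=\beta/(d+\beta)$. This is allowed since $t\le E_0/(d+E_0)=\epsilon d\le2/k\le a$.
We obtain $\langle b,\psi\rangle\ge2t\beta-t^2(d+\beta)=f(\beta)$, and so
\begin{equation}\label{e2}
\langle D,\phi\rangle=ae+\langle D,\psi\rangle\ge ae+f(\beta).
\end{equation}
Let $x=E_0/d=\epsilon/(k-1)$. On $[0,E_0]$ we have $0\le f'\le1-(1+x)^{-2}$. Since $x\le\frac{k-2}{k(k-1)}$,
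$$(1+x)^2\le1+\frac{2(k-2)}{k(k-1)}+\frac1{k^2}\le1+\frac2k\le1+a.$$
Thus $f'\le a/(1+a)$ on $[0,E_0]$, whence $f(\beta)\ge f(E)-ae$. Together with (\ref{e2}), this proves the lemma. \endpf

\noindent
{\bf Proof of Theorem \ref{t4}}\,
Only the second assertion remains, so let $\epsilon\le1-2/k$. If $E\le E_0$, then Lemmas \ref{l21} and \ref{l22} give $\epsilon d^2\le dE/(d+E)$.
This is equivalent to $E\ge\epsilon d^2/(1-\epsilon d)=E_0$. Hence $E\ge E_0$ in all cases. \endpf

\section{Proof of Theorem \ref{t5}}
We choose the vertices of a clique one at a time, at random. Two adjacent vertices with nearly the same non-neighbors tend to survive together,
so the edge between them is in danger of being overused. We counter this in two ways. First, choosing one of the two vertices reduces the weight of the other.
Second, when a third vertex similar to them is chosen, both lose many non-neighbors, and we use the room this creates to treat the pair partly as a non-edge.

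Fix $0\le s\le1/5$ and put
$$\Lambda=1-s^2,\qquad r=2s(1+s),\qquad\rho=\frac2{(1+s)^2}.$$
Notice that $\rho\ge1$. The assumption $s\le1/5$ is equivalent to $\Lambda\ge2r$.

A {\em system} consists of a finite set $V$, positive weights $\mu(v)$ for $v\in V$, and a symmetric function $W:V\times V\to[0,1]$ with $W(v,v)=1$, such that
$$\int W(v,z)\,dz\le\Lambda\qquad\mbox{for all }v\in V.$$
In this section $\int f(z)\,dz$ means $\sum_zf(z)\mu(z)$. We write $U=1-W$. One should think of $W$ as a weighted version of the complement of $G$.

\begin{lemma}\label{l31}
For every system there are symmetric functions $Q$ and $W^x$ $(x\in V)$ on $V\times V$, all lying between $W$ and $1$, such that the following hold
for all $x,y,z\in V$, where $P=1-Q$.
\begin{enumerate}
\item[(i)] $\int Q(v,z)\,dv\le1$.
\item[(ii)] $\int W^x(y,v)P(x,v)\,dv\le\Lambda$.
\item[(iii)] $\displaystyle U(y,z)\int Q(v,y)Q(v,z)\,dv-\int P(v,y)P(v,z)\,(W^v-W)(y,z)\,dv\le2U(y,z)-\frac2\rho P(y,z)$.
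\end{enumerate}
\end{lemma}
{\bf Proof:}\,
Let $t(y,z)=\int W(v,y)W(v,z)\,dv$ and $g(y,z)=\Lambda-t(y,z)\ge0$. We have
$$W(v,x)W(v,y)\ge W(v,z)\big(W(v,x)+W(v,y)-1\big).$$
Integrating over $v$ gives the triangle inequality
\begin{equation}\label{tri}
g(x,y)\le g(x,z)+g(y,z).
\end{equation}
Call $y$ and $z$ {\em partners} if $U(y,z)>0$ and $g(y,z)\le r$. Let $L(z)$ be the set of partners of $z$, and let $N(z)=\int_{L(z)}U(v,z)\,dv$.
For partners $y,z$ put $N(y,z)=\max\{N(y),N(z)\}>0$ and
$$
S(y,z)=U(y,z)\min\left\{1,\frac{s^2}{N(y,z)}\right\},\qquad a(y,z)=\min\left\{1,\frac{r-g(y,z)}{N(y,z)}\right\}.
$$
For all other pairs put $S(y,z)=a(y,z)=0$. Define $Q=W+S$ and
$$
W^x(y,z)=\left\{\begin{array}{ll}W(y,z)+a(y,z)U(y,z)&\mbox{if }x\in L(y)\cup L(z),\\ W(y,z)&\mbox{otherwise.}\end{array}\right.
$$
We have $\int S(v,z)\,dv\le s^2$, which gives (i).

For (ii), the inequality $P\le1-W$ gives $\int W(y,v)P(x,v)\,dv\le\Lambda-t(x,y)$. So it suffices to show that
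\begin{equation}\label{load}
\int(W^x-W)(y,v)\,dv\le t(x,y).
\end{equation}
Let $Z$ be the set of $v\in L(y)$ with $x\in L(y)\cup L(v)$. If $Z$ is empty there is nothing to prove.
Otherwise, let $z\in Z$ minimize $g(y,z)$. For $v\in Z$ we have $a(y,v)\le(r-g(y,z))/N(y)$, so the left side of (\ref{load}) is at most $r-g(y,z)$.
As $x$ is a partner of $y$ or of $z$, (\ref{tri}) gives $g(x,y)\le r+g(y,z)$. Hence $t(x,y)\ge\Lambda-r-g(y,z)\ge r-g(y,z)$, and (\ref{load}) follows.

For (iii) we may assume that $U(y,z)>0$, since otherwise both sides vanish. Write $g=g(y,z)$ and $C=\int Q(v,y)Q(v,z)\,dv$. Notice that
\begin{equation}\label{c1}
C\le t(y,z)+2s^2=1+s^2-g,
\end{equation}
and that $2-2/\rho=1+s^2-r$. If $y$ and $z$ are not partners, then $g>r$, $P(y,z)=U(y,z)$ and $W^v(y,z)=W(y,z)$ for all $v$. In this case (iii) follows from (\ref{c1}).

Now let $y$ and $z$ be partners. By symmetry assume that $N:=N(y,z)=N(z)$. Put $a=a(y,z)$ and $J=\int_{L(z)}P(v,y)P(v,z)\,dv$.
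By (i), $C\le1-\int_{L(z)}Q(v,y)P(v,z)\,dv$. Since $Q+P=1$ and $P=U-S$, it follows that
\begin{equation}\label{c2}
C-J\le1-\int_{L(z)}P(v,z)\,dv\le1+s^2-N.
\end{equation}
The left side of (iii), divided by $U(y,z)$, is at most $C-aJ$. Combining (\ref{c1}) and (\ref{c2}) with coefficients $1-a$ and $a$ gives
$$C-aJ\le1+s^2-(1-a)g-aN.$$
Since $(1+s)^2s^2=r^2/4$, the right side of (iii), divided by $U(y,z)$, equals $1+s^2-r+\min\{(1+s)^2,r^2/(4N)\}$. It therefore suffices to prove that
$$r-(1-a)g-aN\le\min\left\{(1+s)^2,\frac{r^2}{4N}\right\}.$$
The left side is at most $r\le(1+s)^2$. If $a=1$, it equals $r-N\le r^2/(4N)$.
If $a<1$, then $aN=r-g$, and it equals $ag=g(r-g)/N\le r^2/(4N)$. \endpf

We now define a {\em step}, which applies to any system whose {\em mass} $M=\sum_v\mu(v)$ is at least $2$. Take $Q,P,W^x$ from Lemma \ref{l31}, and let
$$q(v)=\int Q(x,v)\,dx\le1,\qquad\gamma(v)=\frac{M-1}{M-q(v)}\in(0,1].$$
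Select a vertex $x$ with probability $\mu(x)/M$. Replace $W$ by $W^x$ and $\mu$ by
$$\mu'(v)=\mu(v)P(x,v)\gamma(v),$$
and discard the vertices whose new weight is zero. These include $x$ and every $v$ with $W(x,v)=1$. By (ii), the result is again a system.
Since $\int P(x,v)\,dx=M-q(v)$, we have
\begin{equation}\label{mean}
\mathbb E\,\mu'(v)=(1-1/M)\mu(v).
\end{equation}
In particular, the mass falls by exactly $1$ in expectation. It never increases. By (i) and the inequality $1-\gamma(v)\le1/M$, it falls by at most $2$.

\begin{lemma}\label{l32}
Start from a system and perform steps until $k$ vertices have been selected or the mass is less than $2$. For distinct $y,z\in V$,
the probability that both are selected is at most $\rho\,\mu(y)\mu(z)$, where $\mu$ denotes the initial weights.
\end{lemma}
{\bf Proof:}\,
Regard discarded vertices as having weight zero. In terms of the current system, define a variable $\Psi$ as follows.
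If neither $y$ nor $z$ has been selected, $\Psi=\rho\,\mu(y)\mu(z)U(y,z)$. If exactly one has been selected, $\Psi$ is the weight of the other.
If both have been selected, $\Psi=1$. It suffices to show that $\Psi$ is a supermartingale.

If exactly one of the two vertices has been selected, this follows from (\ref{mean}). The only other nontrivial case is when both still have positive weight.
Write $P=P(y,z)$ and $U=U(y,z)$, and let $\Psi'$ be the value after the next step. Then
$$
\frac{M\,\mathbb E\Psi'}{\mu(y)\mu(z)}=P\,(\gamma(y)+\gamma(z))+\rho\,\gamma(y)\gamma(z)\int P(x,y)P(x,z)(1-W^x(y,z))\,dx.
$$
Put $m=M-1$, $\alpha=1-q(y)$ and $\beta=1-q(z)$. Expand $P(x,y)P(x,z)=(1-Q(x,y))(1-Q(x,z))$ and apply (iii). This shows that the integral is at most
$U(M+\alpha+\beta)-2P/\rho$. So the right side is at most
$$
P\,\big(\gamma(y)+\gamma(z)-2\gamma(y)\gamma(z)\big)+\rho U\,\gamma(y)\gamma(z)\,(m+1+\alpha+\beta).
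$$
We have $\gamma(y)=m/(m+\alpha)$ and $\gamma(z)=m/(m+\beta)$. Let $\gamma^*=m/(m+\alpha+\beta)$. As $(m+\alpha)(m+\beta)\ge m(m+\alpha+\beta)$,
$$
\gamma(y)\gamma(z)\le\gamma^*,\qquad\gamma(y)+\gamma(z)-2\gamma(y)\gamma(z)=\frac{m(\alpha+\beta)}{(m+\alpha)(m+\beta)}\le1-\gamma^*.
$$
Since $P\le U\le\rho U$, the total is at most $\rho U(1-\gamma^*)+\rho U(m+\gamma^*)=\rho UM$. Thus $\mathbb E\Psi'\le\Psi$. \endpf

\noindent
{\bf Proof of Theorem \ref{t5}}\,
We may assume that $k$ is large. Put $M_0=k+k^{2/3}$ and $\Lambda=\lambda M_0/k$.
If $\Lambda>1$, then $\sqrt{1-\lambda}\le k^{-1/6}$. Theorem \ref{t4} with $d=1/k$ gives $\nu^*_{K_k}(G)\ge n^2/(2k^2)$, which suffices in this case.

Otherwise let $s=\sqrt{1-\Lambda}$, so that $\sqrt{1-\lambda}-k^{-1/6}\le s\le1/5$.
Give every vertex of $G$ the weight $M_0/n$. Let $W(u,v)=0$ if $uv\in E(G)$, and $W(u,v)=1$ otherwise.
This is a system of mass $M_0$. Run the process of Lemma \ref{l32}. The values of $W$ never decrease, so the selected vertices form a clique of $G$.

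Let $M_j$ be the mass after $j$ steps. Up to the time the process stops, $M_j+j-M_0$ is a martingale whose increments lie in $[-1,1]$.
Its final value therefore has mean $0$ and variance at most $k$. If fewer than $k$ vertices are selected, this final value is less than $1-k^{2/3}$.
By Chebyshev's inequality, this has probability $O(k^{-1/3})$.

Assign to each copy of $K_k$ the probability that it is the selected set, multiplied by $n^2/(\rho M_0^2)$.
By Lemma \ref{l32} this is a fractional packing. Its total weight is
$$
(1-O(k^{-1/3}))\frac{(1+s)^2n^2}{2M_0^2}\ge(1-O(k^{-1/6}))\frac{(1+\sqrt{1-\lambda})^2n^2}{2k^2},
$$
as required. \endpf

\section{Proof of Theorem \ref{t3}}
Let $d=\frac{h-k+1}{(k-1)(h-1)}$, and keep the notation of Section 2. This choice of $d$ gives
$$E_0=\frac{1-d}h,\qquad\epsilon=\frac{(k-1)(k-2)}{h-k+1}\le\frac1{20}.$$
We need a version of Theorem \ref{t4} that gains from vertices of larger degree.

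\begin{lemma}\label{l41}
If $\delta(G)\ge(1-d)n$, then $\nu^*_{K_k}(G)\ge e(G)/h$.
\end{lemma}
{\bf Proof:}\,
Let $u(v)=\deg(v)/n-(1-d)\in[0,d]$ and $\bar u=\int u$. The claim is that $E\ge E_0+\bar u/h$. Suppose that it fails.
Put $\kappa=4(k-1)/h\le1/15$ and $b=1+\kappa u\le1.1$. Then $d+E<(1+\kappa\bar u/4)/(k-1)$.

Let $\omega\ge0$ maximize $2\langle b,\omega\rangle-\langle\omega,\omega\rangle-\langle\omega,Y\omega\rangle/d$.
On the support of $\omega$ we have $\omega+Y\omega/d=b$. Hence $\omega\le1.1$, and the maximum equals $\langle b,\omega\rangle$.
Comparing with the best constant function, and using $(k-1)d=1-\epsilon d\ge0.975$, we get
$$
\int\omega+1.1\,\kappa\bar u\ \ge\ \langle b,\omega\rangle\ \ge\ \frac{d(1+\kappa\bar u)^2}{d+E}\ >\ (k-1)d\left(1+\frac74\kappa\bar u\right)\ \ge\ (k-1)d+1.7\,\kappa\bar u.
$$
Thus $\int\omega>(k-1)d$.

Run the greedy procedure, now letting $x_i$ maximize $\omega(1-\ell_{i-1})$ on the support of $A_{i-1}$. Call the maximum $r_i$.
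If $r_i<3/4$, stop without performing step $i$. In any case stop after $k-1$ steps.
Use blocks with $\int B_i=d-p_i$, where $p_i=2\kappa d\,u(x_i)$. They exist because $p_i\le u(x_i)$ and $x_i$ has $(d-u(x_i))n$ non-neighbors.

Suppose that $j$ steps are performed. For $i\le j$ we have $\omega(x_i)\ge r_i\ge3/4$ and $(Y\omega)(x_i)=d(1-\omega(x_i))+p_i/2$. Therefore
$$
\int B_i\,\omega(1-\ell_j)+(Y\omega)(x_i)\le(d-p_i)r_i+d(1-\omega(x_i))+\frac{p_i}2\le d-\frac34d\,\ell_{i-1}(x_i).
$$
Since $\int\omega\ell_j=\sum_{i\le j}(Y\omega)(x_i)$, summation gives
$$
\int\omega\le jd-\frac34dm_j+\int A_j\,\omega(1-\ell_j).
$$
As $\sum_ip_i\le2\kappa d$, we have $\int A_j\le(k-1-j)d+(\epsilon+2\kappa)d\le(k-1-j)d+d/5$.
If $j<k-1$, the last integral is at most $\frac34\int A_j\le(k-1-j)d$.
If $j=k-1$, then by (\ref{last}) it is at most $1.1\,m_jd/5\le\frac34dm_j$.
In both cases $\int\omega\le(k-1)d$, a contradiction. \endpf

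\noindent
{\bf Proof of Theorem \ref{t3}}\,
Let $F$ be the bipartite part of $H$, and let $\delta(G)\ge(1-d)n$. By Lemma \ref{l41} and Theorem \ref{t6}, $G$ has $N$ edge-disjoint copies of $K_k$, where
$e(G)/h-o(n^2)\le N\le e(G)/h$. Extend these cliques one at a time to copies of $H$, using only unused edges.
After $j$ extensions, at least $(N-j)e(F)$ edges are unused. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, an $F$-free graph has $o(n^2)$ edges.
So a copy of $F$ that avoids the vertices of the next clique can be found until $N-j=o(n^2)$. This proves that $c_H\ge d$.

Conversely, let $d<d'<1/(k-1)$. The construction in the next section, with $k-1$ parts, gives graphs with minimum degree at least $(1-d')n$ and
$\nu_H\le\nu_{K_k}\le(\frac1{k-1}-d')\frac{n^2}2+O(n)$. Since $\frac1{k-1}-d'<\frac{1-d'}h$, we conclude that $c_H\le d'$. \endpf

\section{Concluding remarks and open problems}
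\begin{itemize}
\item
The upper bounds come from a known family of graphs. It appears in \cite{Yu05} with $k-1$ parts, following Gustavsson, and in \cite{DHLP} with any number of parts.
Let $c=1-d$, where $d<1/(k-1)$, and let $1\le b<k$. Split $n$ vertices into $b$ nearly equal parts, and join all pairs from different parts.
Inside each part place a graph whose degrees are $(1/b-d)n+O(1)$, so that the minimum degree of the whole graph is at least $cn$.
Every $K_k$ has at least $k-b$ edges inside the parts. Hence
\begin{equation}\label{up}
\eta(k,1-d)\le\frac{1/b-d}{2(k-b)}.
\end{equation}
The choice $b=k-1$ completes the proof of Theorem \ref{t1}. The choice $b=k-2$ gives a smaller value exactly when $d<\frac{k-3}{(k-1)(k-2)}$.
For $k\ge4$ this says that $1/d>k+\frac2{k-3}$, which is the failure of (\ref{conj}) mentioned in the introduction.

For Theorem \ref{t2}, let $d=\lambda/k$, $s=\sqrt{1-\lambda}$, $j=\max\{1,\lceil ks/(1+s)\rceil\}$ and $b=k-j$. The right side of (\ref{up}) is then
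$$
\frac1{2k^2}\left(\frac kb+\frac{s^2k}j\right)\le\frac{(1+s)+s(1+s)+O(1/k)}{2k^2}=\frac{(1+s)^2+O(1/k)}{2k^2},
$$
which completes the proof of Theorem \ref{t2}.
\item
We conjecture that Theorem \ref{t2} holds for all $2\sqrt2-2\le\lambda\le1$. The upper bound just given is valid throughout this range.
The restriction $\lambda\ge24/25$ enters the lower bound only through the inequality $\Lambda\ge2r$ in the proof of (\ref{load}).
That inequality guarantees that two partners of the same vertex have enough common non-neighbors.
A proof of Lemma \ref{l31} for all $s\le\sqrt2-1$ would establish the conjecture.
It would show that, for large $k$, the constant of \cite{DHLP} is the exact point at which all but an $o_k(1)$ fraction of the edges of a regular graph can be covered.
\item
Theorem \ref{t1} and (\ref{up}) leave (\ref{conj}) undecided only for $k-\frac2k<\frac1{1-c}\le k+\frac2{k-3}$.
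We expect it to hold there when $k$ is large. More generally, it would be interesting to know for which $c$ the best choice of $b$ in (\ref{up}) gives the exact value of $\eta(k,c)$.
\end{itemize}

\end{document}
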